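\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}

\title[Irreducibility of Wronskian Hermite polynomials]{The irreducibility of almost all Wronskian Hermite polynomials of any given length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Wronskian Hermite polynomial of a partition $\lambda$ is a power of $x$ times an even polynomial $R_\lambda(x)$. Grosu and Grosu proved that $R_\lambda(x)$ is irreducible for three families of partitions of length $2$, and suggested that each length has only finitely many reducible examples. We prove the density form of this statement for every length: for almost all partitions with $r$ parts, $R_\lambda(x)$ is irreducible and its Galois group is the full hyperoctahedral group.

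The proof rests on a description of the Newton polygon. This leaves few possible degrees for a factor, and we construct primes that exclude them.

We also show that $R_{(n,\mu)}(x)$ is irreducible for all large $n$ if and only if $R_\mu(x)$ has simple roots.
\end{abstract}

\maketitle

\section{Introduction}

Wronskians of orthogonal polynomials were studied systematically by Karlin and Szeg\H{o} (\cite{KS}). Those built from Hermite polynomials describe the monodromy-free rational potentials of quadratic growth (\cite{Oblomkov}), the exceptional Hermite polynomials (\cite{GGM}), and the rational solutions of the fourth Painlev\'e equation (\cite{NY}). This paper concerns their factorization over $\Q$ and their Galois groups.

Let $\He_n(x)$ be the monic polynomial solution of $u''-xu'+nu=0$. By a theorem of Schur (\cite{Schur}), for $n>2$ it is irreducible once a possible factor $x$ is removed. Results of the same kind are known for Bessel polynomials (\cite{Filaseta}, \cite{FT}) and generalized Laguerre polynomials (\cite{FL}). The proofs depend on the fact that each coefficient is an explicit product, which is no longer true for Wronskians.

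The \emph{degree sequence} of a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_r)$ is $\bn=(n_1,\dots,n_r):=(\lambda_r,\lambda_{r-1}+1,\dots,\lambda_1+r-1)$. Put $\Delta(\bn):=\prod_{i<j}(n_j-n_i)$.

\begin{definition}[Wronskian Hermite polynomial]
For a partition $\lambda$ with degree sequence $\bn$, let
\[
\He_\lambda(x):=\Wr[\He_{n_1},\dots,\He_{n_r}]/\Delta(\bn).
\]
\end{definition}

This is a monic polynomial of degree $|\lambda|$ with integer coefficients (\cite{BHSS}). Let $d$ be the number of odd $n_i$ minus the number of even $n_i$, and set $s(\bn):=d(d+1)/2$. By \cite{BDS},
\[
\He_\lambda(x)=x^{s(\bn)}R_\lambda(x),\qquad R_\lambda(x)=P_\lambda(x^2),\qquad P_\lambda(0)\neq0.
\]
We call $R_\lambda$ the \emph{remainder polynomial}. If $w:=\deg P_\lambda$, then the Galois group of $R_\lambda$ is contained in the hyperoctahedral group $(\Z/2\Z)\wr S_w$.

Grosu and Grosu (\cite{GG}) proved that $R_\lambda$ is irreducible for $\lambda=(n,1)$, for $\lambda=(n,2)$, and for $\lambda=(n,n)$ with $n+1$ a square. They also found reducible examples, such as $(7,3,1)$, and their computations led them to suggest that every length has only finitely many of these.

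We say that a property holds for \emph{almost all} partitions with $r$ parts if the proportion of exceptions among those of size at most $N$ tends to $0$ as $N\to\infty$. Our main result is the following.

\begin{theorem}\label{thm:main1}
Let $r\geq2$. For almost all partitions $\lambda$ with $r$ parts, $R_\lambda(x)$ is irreducible over $\Q$ and its Galois group is $(\Z/2\Z)\wr S_w$.
\end{theorem}

We do not prove that the exceptional set is finite. We do obtain a finiteness statement when only the first part varies, which is the setting of exceptional Hermite polynomials.

\begin{theorem}\label{thm:main2}
For any partition $\mu$ the following are equivalent.
\begin{enumerate}[(i)]
\item The non-zero roots of $\He_\mu(x)$ are simple.
\item $R_{(n,\mu)}(x)$ is irreducible for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

Condition (i) is Veselov's conjecture (\cite{FHV}) for $\mu$. The literature establishes it for partitions of length $2$ (\cite{GFGU}), rectangles (\cite{Roberts}, \cite{Duran}), the partitions $(n,k,k-1,\dots,1)$ (\cite{GG}), and some further families (\cite{WZ}).

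Theorem~\ref{thm:main1} has consequences for the roots. The second one below was among the motivations of \cite{GG}.

\begin{corollary}\label{cor:roots}
For almost all partitions $\lambda$ with $r\geq2$ parts the following hold.
\begin{enumerate}[(i)]
\item If $\pm z_1,\dots,\pm z_w$ are the non-zero roots of $\He_\lambda(x)$, then $z_1,\dots,z_w$ are linearly independent over $\Q$, and none is expressible by radicals.
\item The number of non-zero real roots is $\sum_i(-1)^{i-1}\lambda_i-\frac12|d+(r\bmod 2)|$.
\end{enumerate}
\end{corollary}

We use two general tools. The first describes the Newton polygon of $R_\lambda$, whose steepest slope was bounded in \cite{GG}.

\begin{theorem}\label{thm:polygon}
Let $p$ be a prime, sufficiently large in terms of $r$, with $p\nmid\Delta(\bn)$. Write $n_i=pa_i+b_i$ with $0\leq b_i<p$, and let $j$ be the number of odd $a_i$. Among the roots of $R_\lambda(x)$ in $\overline{\Q}_p$,
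\begin{enumerate}[(i)]
\item at most $\sum b_i$ are units;
\item exactly $2p\sum\lfloor a_i/2\rfloor$ have valuation in $(0,\frac3{5p}]$, and all these valuations have denominator divisible by $p$;
\item exactly $jp+s(\bb)-s(\bn)$ have valuation greater than $\frac3{5p}$.
\end{enumerate}
\end{theorem}

The second tool comes from applying the first to primes of all sizes. For $S\subseteq\{1,\dots,r\}$ put $n_S:=\sum_{i\in S}n_i$.

\begin{theorem}\label{thm:degrees}
For every $r$ and $\eta>0$ there is a constant $C$ such that the following holds for all partitions with $r$ parts outside a set of upper density at most $\eta$. Every factor of $P_\lambda$ over a number field of degree at most $3r$ has degree within $C$ of $n_S/2$ for some $S$.
\end{theorem}

The degrees left by Theorem~\ref{thm:degrees} are those that would occur if $\He_\lambda$ factored like $\prod\He_{n_i}$. To exclude them we use primes at which $\bn$ satisfies an additional congruence. Each such congruence has probability of order $1/p$, so almost every $\bn$ satisfies some of them. For degrees of opposite parity the congruence is $n_i\equiv n_j$, and it gives an obstruction modulo $p^2$. When all degrees have the same parity it involves factorials, and we count its solutions by exponential sums. Factors of bounded degree need a separate Diophantine argument, based on Theorem~\ref{thm:main2}.

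Section~\ref{sec:notation} collects notation and known results. Theorems~\ref{thm:polygon} and~\ref{thm:degrees} are proved in Sections~\ref{sec:polygon} and~\ref{sec:degrees}. Sections~\ref{sec:opposite} and~\ref{sec:equal} construct the two kinds of primes. We prove Theorem~\ref{thm:main2} in Section~\ref{sec:main2} and use it in Section~\ref{sec:small} to exclude factors of bounded degree. Section~\ref{sec:main1} completes the proof of Theorem~\ref{thm:main1}, and Section~\ref{sec:applications} contains that of Corollary~\ref{cor:roots}.

\section{Notation and auxiliary results}\label{sec:notation}

The length $r$ is fixed, and implied constants may depend on it. Unless stated otherwise, $p$ is a prime that is sufficiently large in terms of $r$. We write $\{x\}$ for the fractional part, $\|x\|$ for the distance to $\Z$, and $e(x):=e^{2\pi ix}$. Falling and rising factorials are denoted by $m^{\underline k}$ and $(\kappa)_k$.

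\subsection{Degree sequences}

We allow $\bn$ to be any tuple of distinct non-negative integers, in any order, and write
\[
W_\bn:=\Wr[\He_{n_1},\dots,\He_{n_r}]=\Delta(\bn)x^{s(\bn)}R_\bn(x),\qquad R_\bn(x)=P_\bn(x^2).
\]
Then $s(\bn)\leq r^2$ and $\deg P_\bn=\frac12\sum n_i+O(1)$. There are $\gg N^r$ partitions with $r$ parts and size at most $N$, and their degree sequences lie in $[1,N]^r$. Hence it is enough to prove our density statements for $\bn\in[1,N]^r$. The Chinese remainder theorem gives the following.

\begin{observation}\label{obs:sieve}
Fix the parities of the $n_i$, and a set of primes with divergent sum of reciprocals. For each $p$ in this set, take a condition on $\bn$ modulo $2p^2$ that holds for a proportion $\gg1/p$ of the tuples with these parities. Then, for any $C$, almost all these tuples satisfy the condition for some $p>C$.
\end{observation}

\subsection{Hermite polynomials and their Wronskians}

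With $\partial:=d/dx$ we have $\He_n'=n\He_{n-1}$ and $\He_{n+1}=(x-\partial)\He_n$. Therefore
\begin{equation}\label{eq:recurrence}
k\He_{k-1}=x\He_k-\He_{k+1},\qquad k!\in(\He_k,\He_{k+1})\subseteq\Z[x].
\end{equation}
The roots of $\He_n$ lie in $[-2\sqrt n,2\sqrt n]$. If $n=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$, and $\kappa:=\varepsilon+\frac12$, then
\begin{align}
\He_n(x)&=\sum_{j+2k=n}\frac{n!}{j!\,k!}\Bigl(-\frac12\Bigr)^kx^j\label{eq:explicit}\\
&=\pm(2\lceil n/2\rceil-1)!!\;x^\varepsilon\sum_{k\geq0}\frac{m^{\underline k}}{k!\,(\kappa)_k}\Bigl(-\frac{x^2}2\Bigr)^k.\label{eq:kummer}
\end{align}
For every odd prime $p$, Carlitz (\cite{Carlitz}) proved that
\begin{equation}\label{eq:carlitz}
\He_{pa+b}\equiv x^{pa}\He_b\pmod p.
\end{equation}

By \cite{BDS}, Theorem~4.2, the coefficients of $\He_\lambda$ are those of $\He_{|\lambda|}$ multiplied by normalized character values. So the coefficient of $x^{|\lambda|-2k}$ has modulus at most $|\lambda|^{2k}$, and
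\begin{equation}\label{eq:house}
|z|\leq2|\lambda|\quad\text{for every complex root $z$ of $\He_\lambda$.}
\end{equation}

Let $W_S$ be the Wronskian of the $\He_{n_i}$ with $i\in S$, where $W_\emptyset:=1$. If $u''-xu'+nu=0$, then by Crum's theorem (\cite{Crum}) the function $\varphi:=e^{-x^2/4}\Wr[(\He_{n_i})_{i\in S},u]/W_S$ satisfies
\begin{equation}\label{eq:crum}
\varphi''=\bigl(\tfrac14x^2-\tfrac12+|S|-n-2(\log W_S)''\bigr)\varphi.
\end{equation}
Write $Sa$ for $S$ with the index $a$ appended. For distinct $a,b\notin S$ we have
\begin{align}
W_{Sa}W_{Sb}'-W_{Sa}'W_{Sb}&=W_SW_{Sab},\label{eq:jacobi}\\
W_SW_{Sab}'-W_S'W_{Sab}-xW_SW_{Sab}&=(n_a-n_b)W_{Sa}W_{Sb}.\label{eq:dual}
\end{align}
The first is Jacobi's identity. It says that the functions $\varphi$ attached to $\He_{n_a}$ and $\He_{n_b}$ have Wronskian $e^{-x^2/2}W_{Sab}/W_S$. Differentiating this and using \eqref{eq:crum} gives the second.

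\subsection{Valuations}

We embed $\overline\Q$ in $\overline\Q_p$ and normalize the valuation by $\nu_p(p)=1$. For $\rho\in\Q$, the formula
\[
V_\rho\Bigl(\sum c_jx^j\Bigr):=\min_j\,(\nu_p(c_j)+j\rho)
\]
defines a valuation on $\overline\Q_p(x)$. When $\rho$ is fixed, $F\equiv G\pmod{p^c}$ means $V_\rho(F-G)\geq c$, and $F\sim G$ means $V_\rho(F-G)>V_\rho(G)$.

The smallest and the largest $j$ attaining the minimum count the roots of valuation $>\rho$ and $\geq\rho$, respectively. Hence these counts agree for polynomials $F\sim G$. Since the height of an edge of a Newton polygon lies in the value group of the coefficient field, we also have the following.

\begin{observation}\label{obs:denominator}
Let $f$ be a polynomial over a number field of degree less than $p$. If $p^k$ divides the denominator of $\rho$, then it divides the number of roots of $f$ of valuation $\rho$.
\end{observation}

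\begin{theorem}[\cite{GG}, Theorem~7]\label{thm:slope}
If $p>2r$ is any prime not dividing $\Delta(\bn)$, then every root of $R_\bn$ has valuation at most $1/(p-2r+1)$.
\end{theorem}

Expand $W_\bn$ multilinearly using \eqref{eq:kummer}. Its lowest coefficient is the product of the double factorials, the Vandermonde determinants of the even and of the odd $n_i$, and a non-zero rational number depending only on the parities. So for $p\nmid\Delta(\bn)$,
\begin{equation}\label{eq:constant}
\nu_p(R_\bn(0))=\sum_i\nu_p\bigl((2\lceil n_i/2\rceil-1)!!\bigr).
\end{equation}

\begin{lemma}\label{lem:multiplicity}
Let $z\in\overline\Q_p$ be integral. For $1\leq i\leq r$ let $u_i$ be a power series in $x-z$ solving $u''-xu'+b_iu=0$, where $b_i\in\{0,\dots,p-1\}$. Suppose that for each $b$ the vectors $(u_i(z),u_i'(z))$ with $b_i=b$ are integral and have linearly independent reductions. Then the coefficients of $\Wr[u_1,\dots,u_r]$ of order at most $r^2$ are integral, and one of them is a unit.
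\end{lemma}

\begin{proof}
All derivatives of the $u_i$ at $z$ are integral, so we can discard the terms of order at least $p$ and reduce. Suppose that a combination $\sum c_i\bar u_i$ vanishes to order $2r$. Applying $(x\partial-\partial^2)^j$ shows that $\sum c_ib_i^j(\bar u_i(z),\bar u_i'(z))=0$ for $0\leq j<r$, and hence all $c_i=0$. Thus the span of the $\bar u_i$ has a basis with distinct orders of vanishing $k_1,\dots,k_r<2r$. Its Wronskian vanishes to order exactly $\sum k_i-\binom r2\leq r^2$.
\end{proof}

By \eqref{eq:recurrence} the lemma applies to $u_i=\He_{b_i}$ when the $b_i$ are distinct. Together with \eqref{eq:carlitz}, this shows that for $p\nmid\Delta(\bn)$ the non-zero roots of $W_\bn$ modulo $p$ have multiplicity at most $r^2$.

\subsection{Primes, exponential sums and permutation groups}

Besides standard facts on the distribution of primes, we need three results.

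\begin{theorem}[Hanson, \cite{Hanson}]\label{thm:hanson}
For $k\geq6$, a product of $k$ consecutive integers greater than $k$ has a prime factor greater than $3k/2$.
\end{theorem}

\begin{theorem}[Bombieri, \cite{Bombieri}, Theorem~6]\label{thm:bombieri}
Let $\mathcal C$ be a plane curve and $\Psi$ a rational function, both defined over $\F_p$ and of degree at most $D<\sqrt p$. If $\Psi$ is defined and non-constant on each absolutely irreducible component of $\mathcal C$, then the sum of $e(\Psi/p)$ over the $\F_p$-points of $\mathcal C$ where $\Psi$ is regular is $O(D^2\sqrt p)$.
\end{theorem}

\begin{theorem}[Jones, \cite{Jones}, Corollary~1.3]\label{thm:jones}
A primitive subgroup of $S_w$ containing a non-trivial cycle with at least three fixed points contains $A_w$.
\end{theorem}

\section{The Newton polygon}\label{sec:polygon}

Fix a rational number $0<\rho\leq\frac3{5p}$. Let $\varpi^2=-p$ and $y:=x^p/\varpi$. For any rational function $G$,
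\[
V_\rho(G(y))=V_\sigma(G),\qquad\text{where }\sigma:=p\rho-\tfrac12\leq\tfrac1{10}.
\]
Let $E(x):=\int_0^xe^{t^2/2}\,dt$. Since $E''=xE'$, there are $T_{b,k}\in\Z[x]$ with
\begin{equation}\label{eq:T}
\partial^k(x-\partial)^bE=\He_b^{(k)}E+T_{b,k}E'.
\end{equation}
The next lemma refines Carlitz's congruence.

\begin{lemma}\label{lem:frobenius}
Let $F:=\He_{pa}$ and $g:=F'/F$. Then
\begin{enumerate}[(i)]
\item $F/(\varpi^a\He_a(y))\equiv1$ and $g\equiv0\pmod{p^{2/5}}$;
\item $\He_{pa+b}^{(k)}/F\equiv\He_b^{(k)}+gT_{b,k}\pmod p$ for all $b,k\geq0$;
\item $g\equiv-\varpi\He_{p-1}(x)\He_a'(y)/\He_a(y)\pmod{p^{4/5}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider \eqref{eq:explicit} with $n=pa$, and call the term $(j,k)$ \emph{principal} if $p$ divides $j$ and $k$. Wilson's theorem gives $(pa)!/((-p)^aa!)\equiv1\pmod p$. So the principal terms are the terms of $\varpi^a\He_a(y)$, each multiplied by a number congruent to $1$ modulo $p$.

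For any other term write $j=pj'+j_0$ and $k=pk'+k_0$ with $0<j_0,k_0<p$. Then $j_0+2k_0$ is $p$ or $2p$. Compare it with the principal term $(p(j'+1),pk')$ in the first case, and with $(pj',p(k'+1))$ in the second. Its coefficient has valuation larger by at least $1$, and its exponent is smaller by at most $p-1$. Hence all non-principal terms have valuation at least $V_\rho(F)+1-(p-1)\rho$. Differentiation lowers $V_\rho$ by at most $\rho$, and gives each principal term a factor $p$. As $1-p\rho\geq\frac25$, this proves (i).

Divide the operator $\partial^k(x-\partial)^b$ on the right by $\partial^2-x\partial+m$. The remainder has order at most $1$ and coefficients in $\Z[x,m]$. For $m=0$ it is $\He_b^{(k)}+T_{b,k}\partial$. Taking $m=pa$ and applying it to $F$ gives (ii).

For (iii) we may assume $a\geq1$. We have $F'=pa\He_{p(a-1)+p-1}$, and $\He_{p-1}(0)$ is a unit. By (i) and (ii), the ratio of the two sides of (iii) is $1$ modulo $p^{2/5}$. Since $V_\rho(g)\geq\frac25$, the claim follows.
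\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polygon}]
By Lemma~\ref{lem:frobenius}, $W_\bn/\prod\He_{pa_i}\equiv W_\bb\pmod{p^{2/5}}$. By \eqref{eq:constant}, the lowest term of $W_\bb$ is a unit times $x^{s(\bb)}$. As $s(\bb)\rho<\frac25$, there is a constant $c\neq0$ such that
\[
W_\bn\sim c\,x^{s(\bb)}\prod_i\He_{a_i}(y)\qquad\text{for all }0<\rho\leq\tfrac3{5p}.
\]
The right-hand side vanishes to order $jp+s(\bb)$ at $0$. Each non-zero root of $\He_{a_i}$, of valuation $\sigma$ say, gives it $p$ roots of valuation $(\sigma+\frac12)/p$. By Theorem~\ref{thm:slope} we have $0\leq\sigma\leq\frac1{p-1}$, so these valuations lie in $(0,\frac3{5p}]$. This proves the counts in (ii) and (iii). Subtracting them from the degree gives (i).

It remains to show that $\nu_p(\sigma+\frac12)\leq0$ whenever $\sigma$ is the valuation of a non-zero root of some $\He_a$. We use induction on $a$. The claim is clear if $\sigma=0$, which covers $a<p$. For $a\geq p$, the induction hypothesis for $\lfloor a/p\rfloor$ makes the whole theorem available for $\He_a$. If $0<\sigma\leq\frac3{5p}$, then (ii) gives $\nu_p(\sigma)<0$. Otherwise our root is one of the $p\pm1$ roots counted in (iii). Their valuations add up to at most $\frac{p+1}{p-1}<2$, so they form a single edge of height $1$. Then $\sigma=1/(p\pm1)$, and $\sigma+\frac12$ is a $p$-adic unit.
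\end{proof}

\section{The degrees of the factors}\label{sec:degrees}

Let $f$ be a factor of $P_\bn$ over a number field of degree at most $3r$. Suppose that $p\nmid\Delta(\bn)$ and that all $\{n_i/2p\}<\frac12$. Then all $a_i$ are even, and there are no roots of type (iii) in Theorem~\ref{thm:polygon}. Observation~\ref{obs:denominator} gives
\begin{equation}\label{eq:fractional}
\Bigl\{\frac{\deg f}p\Bigr\}\leq\sum_i\Bigl\{\frac{n_i}{2p}\Bigr\}.
\end{equation}
We first use this for primes of order $N$.

\begin{lemma}\label{lem:top}
Let $\epsilon>0$. For all but $o(N^r)$ tuples $\bn\in[1,N]^r$, every such $f$ satisfies $|\deg f-n_S/2|\leq\epsilon N$ for some $S$.
\end{lemma}

\begin{proof}
Let $\theta\in(0,\frac12)^r$ have coordinates linearly independent over $\Q$. We show that the conclusion holds when $N$ is large and $\bn/2N$ lies in a small box around $\theta$. This suffices, because finitely many of these boxes cover all but an arbitrarily small measure of the cube.

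If this fails, there is a sequence with $N\to\infty$, $\bn/2N\to\theta$ and $\deg f/N\to\delta$, where $\delta$ is not a sum of a subset of the $\theta_i$. Take $\tau>0$ with all $\{\tau\theta_i\}\in(0,\frac1{4r})$. Choose primes $p=(1+o(1))N/\tau$, avoiding the $O(1)$ primes of this size that divide $\Delta(\bn)$. In the limit, \eqref{eq:fractional} gives $\tau\delta\in\Z+[0,\sum\{\tau\theta_i\}]$.

The closure $T$ of $\{\tau(\theta,\delta):\tau>0\}$ in $(\mathbb R/\Z)^{r+1}$ is a subgroup, and by Kronecker's theorem it projects onto $(\mathbb R/\Z)^r$. If $(\xi,\zeta)\in T$ and $\xi\in(0,\frac1{4r})^r$, then $\zeta\in[0,\sum\xi_i]$. So the kernel of the projection has cosets in arbitrarily short arcs, and is trivial. Hence $T$ is the graph of a character $\zeta=\sum k_i\xi_i$ with $k_i\in\Z$. The condition on $\zeta$ forces $k_i\in\{0,1\}$. Then $\delta=\sum k_i\theta_i$, a contradiction.
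\end{proof}

Fix disjoint open intervals $I_1,\dots,I_r\subset(0,\frac1{20r})$. Call $p$ \emph{good} for $\bn$ if $\{n_i/2p\}\in I_i$ for all $i$. A good prime does not divide $\Delta(\bn)$, so \eqref{eq:fractional} applies to it.

\begin{lemma}\label{lem:good}
For large $X\leq N$, the proportion of $\bn\in[1,N]^r$ with no good prime in $(X,2X]$ is $O(X^{-1/2}+X/N)$.
\end{lemma}

\begin{proof}
Let $Y:=\max(\sqrt X,X^2/N)$. By the Brun--Titchmarsh inequality, an interval of length $Y$ contains $O(Y/\log X)$ primes. So there is a set $\mathcal P$ of $\gg X/Y$ primes in $(X,2X]$, any two at least $Y$ apart. Fix a real trigonometric polynomial $\Theta$ on $(\mathbb R/\Z)^r$ with mean $c>0$ that is non-positive outside $\prod I_i$.

For a fixed integer $k\neq0$, the points $k/2p$ with $p\in\mathcal P$ are $\gg1/N$ apart modulo $1$. For each non-zero frequency of $\Theta$, apply the large sieve inequality in a coordinate where that frequency is non-zero. This gives
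\[
\sum_{\bn\in[1,N]^r}\Bigl|\sum_{p\in\mathcal P}\bigl(\Theta(\bn/2p)-c\bigr)\Bigr|^2\ll N^r|\mathcal P|.
\]
If $\bn$ has no good prime in $\mathcal P$, the inner sum is at most $-c|\mathcal P|$. So the proportion of such $\bn$ is $O(Y/X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
By Lemma~\ref{lem:good}, all but a proportion $O(C^{-1/2}+\epsilon)$ of the tuples have a good prime in $(X,2X]$ for every power of two $X\in[C,4\epsilon N]$. Take such a tuple that also satisfies Lemma~\ref{lem:top}, and let $D:=|\deg f-n_S/2|\leq\epsilon N$. By \eqref{eq:fractional}, $\|D/p\|\leq\frac1{20}$ for every large good prime $p$. If $D>C$, there is a good prime in $(2D,8D)$, and it has $\|D/p\|>\frac18$. Hence $D\leq C$. It remains to choose $\epsilon$ small and $C$ large.
\end{proof}

\section{Degrees of opposite parity}\label{sec:opposite}

When $p\mid n_1-n_2$, the product $\He_{a_1}\He_{a_2}$ of Section~\ref{sec:polygon} is replaced by a Wronskian. This has the following effect.

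\begin{lemma}\label{lem:opposite}
Suppose that $n_1-n_2$ is an odd multiple of $p$, that $p^2\nmid\Delta(\bn)$, and that $q_i:=\lfloor n_i/p^2\rfloor$ is odd exactly for $i=1,2$. Then every rational factor $f$ of $P_\bn$ satisfies
\[
\{\deg f/p^2\}\leq\tfrac12\textstyle\sum_i\{n_i/p^2\}.
\]
\end{lemma}

\begin{proof}
Write $n_i=pa_i+b_i$ as before. Then $b_1=b_2=:b$, the numbers $b,b_3,\dots,b_r$ are distinct, and $a_1-a_2$ is odd and prime to $p$. Put
\[
U:=\Wr[\He_{a_1},\He_{a_2}],\qquad G:=U\prod_{i\geq3}\He_{a_i}.
\]

\begin{claim}\label{cl:approx}
There are $c\neq0$ and $s\geq0$ such that $W_\bn\sim c\,x^sG(y)$ whenever $0\leq\sigma\leq\frac1{10}$.
\end{claim}

\begin{proof}
Let $F_i:=\He_{pa_i}$ and $g_i:=F_i'/F_i$. Apply Lemma~\ref{lem:frobenius}(ii) to each entry of the Wronskian, and subtract the first column from the second. We get
\[
W_\bn\big/\textstyle\prod F_i\equiv(g_2-g_1)\tilde K\pmod p,\qquad\tilde K\equiv K\pmod{p^{2/5}},
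\]
where $K:=\det[\He_b^{(k)},T_{b,k},\He_{b_3}^{(k)},\dots,\He_{b_r}^{(k)}]_{0\leq k<r}\in\Z[x]$.

By \eqref{eq:T}, $e^{x^2/2}K=\Wr[\He_b,(x-\partial)^bE,\He_{b_3},\dots,\He_{b_r}]$. The operator $x-\partial$ sends solutions of Hermite's equation with parameter $m$ to solutions with parameter $m+1$, and multiplies the Wronskian of a pair by $m+1$. So the first two functions have Wronskian $b!$ at $0$, and Lemma~\ref{lem:multiplicity} applies with $z=0$. It follows that $K\sim c'x^s$, with $c'$ a unit and $s\leq r^2$. In particular $V_\rho(K)<\frac15$.

By Lemma~\ref{lem:frobenius}(iii),
\[
g_2-g_1\equiv M:=-\varpi\He_{p-1}(x)\frac{U(y)}{\He_{a_1}(y)\He_{a_2}(y)}\pmod{p^{4/5}}.
\]
Identity \eqref{eq:dual} gives $U'-xU=(a_1-a_2)\He_{a_1}\He_{a_2}$. Hence $V_\sigma(\He_{a_1}\He_{a_2})\geq V_\sigma(U)-\sigma$, and $V_\rho(M)\leq\frac12+\sigma\leq\frac35$. Thus $W_\bn/\prod F_i\sim MK$. The claim now follows from Lemma~\ref{lem:frobenius}(i) and $\He_{p-1}\sim\He_{p-1}(0)$.
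\end{proof}

\begin{claim}\label{cl:roots}
$G$ has exactly $p\sum q_i$ non-zero roots of positive valuation. These valuations are at most $\frac1p$ and have denominator divisible by $p$.
\end{claim}

\begin{proof}
Apply Theorem~\ref{thm:polygon} to $U$ and to each $\He_{a_i}$ with $i\geq3$. This gives the count. The only roots of type (iii) are $2p$ roots of $U$. The sum of their valuations is an integer greater than $\frac65$, hence at least $2$.

The solutions of Hermite's equation with initial data $(1,0)$ and $(0,1)$ at $0$ have integer derivatives there. Since $a_1$ and $a_2$ have opposite parity, the same holds for $U/U(0)$. So for $j\leq2p$, the coefficient of $x^j$ in $U/U(0)$ has valuation at least $-\nu_p(j!)\geq-j/p$. Therefore each of the $2p$ roots has valuation at most $\frac1p$, and so exactly $\frac1p$.
\end{proof}

By the two claims, $W_\bn$ has $p^2\sum q_i$ roots whose valuations $(\sigma+\frac12)/p$ have denominator divisible by $p^2$. It has at most $\sum(n_i-p^2q_i)$ other roots. We conclude by Observation~\ref{obs:denominator}.
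\end{proof}

\begin{proposition}\label{prop:opposite}
Fix $C$ and a non-empty proper subset $S$ of $\{1,\dots,r\}$. For almost all $\bn$ with entries of both parities, $P_\bn$ has no rational factor of degree within $C$ of $n_S/2$.
\end{proposition}

\begin{proof}
Fix the parities. After renumbering, $1\in S$, $2\notin S$, and $n_1-n_2$ is odd. Impose the hypotheses of Lemma~\ref{lem:opposite}, together with $\{n_i/p^2\}\leq\frac1{10r}$ for all $i$. Apart from inequalities and parities, these conditions require only the equality $b_1=b_2$, so they hold for a proportion $\gg1/p$ of the tuples. They give $\{\deg f/p^2\}\leq\frac1{20}$ for every rational factor $f$, while $\frac12\leq\{n_S/2p^2\}\leq\frac{11}{20}$. Hence $|\deg f-n_S/2|\geq p^2/3$, and Observation~\ref{obs:sieve} finishes the proof.
\end{proof}

\section{Degrees of equal parity}\label{sec:equal}

In this section $n_i=2m_i+\varepsilon$ for all $i$, with $\varepsilon\in\{0,1\}$ fixed. Put
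\[
\kappa:=\varepsilon+\tfrac12,\quad\alpha:=\kappa+r-3,\quad h:=\tfrac{p+1}2-\varepsilon,\quad\ell:=h-r+2,\quad\beta(m):=m^{\underline h}.
\]
Note that $\lfloor n_i/p\rfloor$ is odd exactly when $(m_i\bmod p)\geq h$, that is, when $p\nmid\beta(m_i)$. We shall see that two edges of the Newton polygon merge when
\begin{equation}\label{eq:link}
\beta(m_1)\prod_{k\geq3}(m_2-m_k)\equiv\beta(m_2)\prod_{k\geq3}(m_1-m_k)\pmod p.
\end{equation}

\begin{lemma}\label{lem:equal}
Suppose that $p\nmid\Delta(\bn)$, that $\lfloor n_i/p\rfloor$ is odd exactly for $i=1,2$, that \eqref{eq:link} holds, and that $\alpha^2-1$ is not a square modulo $p$. Then $P_\bn$ has exactly $2\ell$ roots of valuation greater than $\frac6{5p}$, and they are conjugate over $\Q_p$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:polygon}(iii), the number of these roots is $p+\frac12(s(\bb)-s(\bn))=2\ell$. So the Newton polygon has a vertex at the exponent $2\ell$, and we only need the coefficients up to there. By \eqref{eq:kummer} and the Cauchy--Binet formula, $P_\bn(-2t)$ is a constant multiple of
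\[
\sum_{k_1<\dots<k_r}\det\Bigl[\binom{m_i}{k_j}\Bigr]\frac{\Delta(k_1,\dots,k_r)}{\prod_j(\kappa)_{k_j}}\,t^{\sum k_j-\binom r2}.
\]
The valuation of $(\kappa)_k$ is $0$ for $k<h$, and $1$ for $h\leq k<h+p$. Call $k$ large if $k\geq h$. Terms with one large index have exponent at least $\ell-1$, and terms with two have exponent at least $2\ell$. Terms with three large indices, or with an index at least $h+p$, have exponent greater than $2\ell$.

Consider the index sets $\{0,\dots,r-3,i,j\}$. Define the divided difference $\Lambda(g):=\sum_ig(m_i)/\prod_{k\neq i}(m_i-m_k)$. Evaluating functions of $m$ at $m_1,\dots,m_r$, we have
\[
\frac{\det[1,m,\dots,m^{r-3},g_1,g_2]}{\Delta(m_1,\dots,m_r)}=\Lambda(mg_1)\Lambda(g_2)-\Lambda(g_1)\Lambda(mg_2).
\]
Indeed, both sides are alternating, vanish if $g_1$ is a polynomial of degree at most $r-3$, and equal $1$ at $(m^{r-2},m^{r-1})$. Let $D_{i,j}$ be the value at $(m^{\underline i},m^{\underline j})$. Up to a common unit, our index set contributes
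\[
(j-i)\tau_i\tau_jD_{i,j}\,t^{i+j-2r+3},\qquad\tau_i:=\frac1{(i-r+2)!\,(\kappa)_i}.
\]

Condition \eqref{eq:link} says that $\Lambda(\beta)\equiv0\pmod p$. It follows that $u:=\Lambda(m\beta)\equiv\beta(m_1)/\prod_{k\geq3}(m_1-m_k)$ is a unit. So modulo $p$,
\[
D_{r-2,r-1}=1,\quad D_{r-2,h}\equiv0,\quad D_{r-2,h+1}\equiv u,\quad D_{r-1,h}\equiv-u,\quad D_{h,h+1}\equiv u^2.
\]
These five index sets have exponents $0,\ell-1,\ell,\ell,2\ell$. They include all sets with one large index and exponent at most $\ell$, and the only set with two large indices and exponent $2\ell$. Hence, up to the exponent $2\ell$, all terms other than those of the first, third, fourth and fifth set have $V_{1/\ell}>0$.

Put $Z:=u\tau_ht^\ell/\tau_{r-2}$, which is a unit times $t^\ell/p$. Using $h\equiv1-\kappa\pmod p$, the four remaining terms, divided by $\tau_{r-2}^2$, reduce to
\[
\frac1{1+\alpha}+2Z+\frac{Z^2}{1-\alpha}.
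\]
The discriminant is $4\alpha^2/(\alpha^2-1)$, so this quadratic is irreducible over $\F_p$. Thus each of the $2\ell$ roots has valuation $1/\ell$. It generates an extension of $\Q_p$ with ramification index at least $\ell$ and residue degree at least $2$, which proves the lemma.
\end{proof}

We now count solutions of \eqref{eq:link} in small boxes. We use the fact that shifting the argument multiplies $\beta$ by a rational function, as Garaev, Luca and Shparlinski do for factorials (\cite{GLS}).

\begin{lemma}\label{lem:count}
Let $r\geq3$, $I:=[h,h+\frac p{100r}]$ and $I':=[0,\frac p{100r}]$. Then \eqref{eq:link} has $\gg p^{r-1}$ solutions in distinct integers $m_1,m_2\in I$ and $m_3,\dots,m_r\in I'$.
\end{lemma}

\begin{proof}
Fix distinct $m_4,\dots,m_r\in I'$. All estimates will be uniform in them. Working in $\F_p$, put $\gamma(m):=\beta(m)/\prod_{k\geq4}(m-m_k)$, which is non-zero for $h\leq m<p$. If $\gamma(m_1)\neq\gamma(m_2)$, then \eqref{eq:link} has the unique solution
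\[
m_3=m_2+\frac{m_2-m_1}{\gamma(m_1)/\gamma(m_2)-1}.
\]
It is enough to show that $m_3/p$ becomes equidistributed modulo $1$ as $p\to\infty$. By Weyl's criterion we need two facts: only $o(p^2)$ pairs $(m_1,m_2)\in I^2$ have $\gamma(m_1)=\gamma(m_2)$, and for each fixed integer $c\neq0$ the sum $\Sigma:=\sum e(cm_3/p)$ over the other pairs is $o(p^2)$.

Let $H:=\lfloor p^{1/10}\rfloor$. For $0\leq j\leq H$ we have $\gamma(m+j)=\gamma(m)Q_j(m)$, where
\[
Q_j(X):=\prod_{i=1}^j\frac{X+i}{X+i-h}\prod_{k\geq4}\frac{X-m_k}{X+j-m_k}.
\]
These functions satisfy $Q_{i+j}(X)=Q_i(X)Q_j(X+i)$ and $|\deg Q_j-j|\leq r$. For $j\geq1$, the function $Q_j-1=j(h-r+3)/X+\cdots$ has a simple zero at infinity.

\begin{claim}\label{cl:gaps}
For $0\leq a\leq H$, $\xi\in\overline\F_p$ and $v\neq0$, there are $O(H^{2/3})$ values $j\leq H$ with $(Q_j/Q_a)(\xi)=v$.
\end{claim}

\begin{proof}
If $j$ and $j+g$ are consecutive solutions, then $Q_g(\xi+j)=1$. So a gap $g$ occurs at most $g+r$ times. Sum this over $g\leq H^{1/3}$, and note that there are at most $H^{2/3}$ larger gaps.
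\end{proof}

Replace $m_1$ by $m_1+j$ and average over $1\leq j\leq H$. This changes a sum of bounded terms over $I^2$ by $O(Hp)$. The first fact then follows from Claim~\ref{cl:gaps} with $a=0$.

For the second, let $\mathcal B$ be the set of the $O(H^3)$ elements of $\F_p$ at which some $Q_j$ has a zero or a pole, or two of them agree. We discard the pairs with $m_1\in\mathcal B$. Put
\[
X:=m_1,\qquad Y:=\frac{\gamma(m_1)}{\gamma(m_2)},\qquad Z:=m_2-m_1,\qquad\psi_j:=\frac1{YQ_j(X)-1}.
\]
After the shift, $m_3=m_2+(Z-j)\psi_j$. Terms with $\psi_j=\infty$ are omitted throughout. The map $(m_1,m_2)\mapsto(X,Y,Z)$ is injective, so H\"older's inequality gives
\begin{align*}
\Bigl(\frac{|\Sigma|}{p^2}\Bigr)^{22}&\leq\frac1{p^2H^{22}}\sum_{X\notin\mathcal B,\,Y\neq0,\,Z}\Bigl|\sum_{j=1}^He\bigl(c(Z-j)\psi_j/p\bigr)\Bigr|^{22}+o(1)\\
&=\frac1{pH^{22}}\sum_{\mathbf j\in[1,H]^{22}}\Sigma_{\mathbf j}+o(1).
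\end{align*}
Here $\Sigma_{\mathbf j}$ is the sum of $e(-c\Psi/p)$ over the points with $X\notin\mathcal B$, $Y\neq0$ and $\Phi=0$, where
\[
\Phi:=\sum_i\pm\psi_{j_i},\qquad\Psi:=\sum_i\pm j_i\psi_{j_i},
\]
and the sign is $+$ for $i\leq11$ and $-$ otherwise.

There are $O(H^{11})$ tuples whose second half is a permutation of the first. They contribute $O(p/H^{11})=o(1)$. For any other tuple and any $X\notin\mathcal B$, the function $\Phi$ of $Y$ is non-zero, so $|\Sigma_{\mathbf j}|\leq22p$. It therefore suffices to show that $\Sigma_{\mathbf j}=o(p)$ for all but $o(H^{22})$ of the tuples with distinct entries.

For such a tuple, let $\mathcal C$ be the curve $\Phi=0$ without its components of the form $Y=0$ or $X=\text{const}$. Both $\mathcal C$ and $\Psi$ have degree $O(H)$. If $\Psi$ is non-constant on every component of $\mathcal C$, then Theorem~\ref{thm:bombieri} gives $\Sigma_{\mathbf j}=O(H^2\sqrt p+H^3)=o(p)$.

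Suppose instead that $\Psi$ is constant on a component $\Gamma$. For distinct $a,b,b'$, let $G(a,b,b')$ be the number of common zeros on $\mathbb P^1$, with multiplicity, of $Q_b/Q_a-1$ and $Q_{b'}/Q_a-1$. Let $G(\mathbf j)$ be the sum of these numbers over the triples of entries of $\mathbf j$.

Take a place of $\Gamma$ at which the largest pole order of the $\psi_{j_i}$ is $k>0$. Since $\Phi$ and $\Psi$ are constant and the $j_i$ are distinct, this order is attained by at least three entries $a,b,b'$. Then $YQ_a$, $YQ_b$ and $YQ_{b'}$ all equal $1$ to order $k$. So $Q_b/Q_a-1$ and $Q_{b'}/Q_a-1$ vanish to order at least $k$. Summing over the places, we find
\[
\deg_\Gamma(YQ_{j_i})=\deg_\Gamma\psi_{j_i}\leq G(\mathbf j)\deg_\Gamma X.
\]
Taking the quotient of two of these functions gives $|j_1-j_2|\leq2G(\mathbf j)+r$.

On the other hand, fix $a\neq b$. The function $Q_b/Q_a-1$ has a simple zero at infinity and $O(H)$ finite zeros. By Claim~\ref{cl:gaps}, each finite zero is shared by $O(H^{2/3})$ values of $b'$. So the average of $G(\mathbf j)$ is $O(H^{2/3})$, and only $o(H^{22})$ tuples satisfy $|j_1-j_2|\leq2G(\mathbf j)+r$.
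\end{proof}

\begin{proposition}\label{prop:equal}
The conclusion of Proposition~\ref{prop:opposite} also holds for almost all $\bn$ whose entries have the same parity.
\end{proposition}

\begin{proof}
We may assume $1\in S$ and $2\notin S$. First let $r\geq3$. The integer $4\alpha^2-4$ is $5$ modulo $8$, so it is not a square. Hence the primes modulo which it is a non-residue have divergent sum of reciprocals. By Lemma~\ref{lem:count} and Observation~\ref{obs:sieve}, for almost all $\bn$ there is such a prime, as large as we wish, modulo which the $m_i$ form one of the solutions in Lemma~\ref{lem:count}.

Let $f$ be a rational factor of $P_\bn$. By Theorem~\ref{thm:polygon}, it has at most $\frac p{100}+O(1)$ unit roots, and the number of its roots coming from type (ii) is a multiple of $p$. By Lemma~\ref{lem:equal}, it has either none or all of the remaining $2\ell=p+O(1)$ roots. So $\|\deg f/p\|\leq\frac1{50}$, whereas $\|n_S/2p\|\geq\frac12-\frac1{50}$. Thus $|\deg f-n_S/2|\geq p/3>C$.

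Now let $r=2$, so that $\deg P_\bn=m_1+m_2-1$. If a factor as in the statement exists, then it or its cofactor has degree $m_i-k$, for some $i$ and some $1\leq k\leq C+2$. Say $i=1$. By Observation~\ref{obs:sieve}, almost all $\bn$ admit a large prime with $p\mid m_1$ and $0<(m_2\bmod p)<p/4$. Then \eqref{eq:fractional} gives $1-k/p\leq\frac12$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:main2}

Let $(n_1,\dots,n_{r-1})$ be the degree sequence of $\mu$, let $W$ be the corresponding Wronskian, and put $\bn:=(n_1,\dots,n_{r-1},n)$ with $n$ large. In this section constants may depend on $\mu$.

Suppose that $z\neq0$ is a root of $W$ of multiplicity $k$, and that $W_\bn(z)\neq0$. Then $e^{-x^2/4}W_\bn/W$ has a pole of order $k$ at $z$, and \eqref{eq:crum} gives $k(k+1)=2k$. So a multiple root of $W$ is a root of every $W_\bn$. This shows that (ii) implies (i). From now on we assume (i).

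\begin{lemma}\label{lem:height}
For every $D$ and all sufficiently large $n$, $R_\bn$ has no root of degree at most $D$ over $\Q$.
\end{lemma}

\begin{proof}
There are $A,B\in\Z[x,n]$ such that
\[
\Wr[\He_{n_1},\dots,\He_{n_{r-1}},u]=A(x,n)u+B(x,n)u'
\]
for all solutions of $u''-xu'+nu=0$. We first check that for large $n$, $A$ and $B$ have no common root $z\neq0$.

If $W(z)\neq0$, a common root would give two independent solutions of \eqref{eq:crum} vanishing at a regular point, which is impossible. So $z$ is one of the finitely many roots of $W$. If $A(z,n)=B(z,n)=0$ for infinitely many $n$, then this holds for all $n$. In that case the Wronskian above vanishes at $z$ for every $u=\He_n$, and hence for every polynomial $u$. But the coefficient of $u^{(r-2)}(z)$ in it is $-W'(z)$, which is non-zero by (i).

Now let $z$ be a root of $R_\bn$ of degree at most $D$. We have
\[
[\He_{n-1}(z):\He_n(z)]=[A(z,n):-nB(z,n)].
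\]
Since $z$ is an algebraic integer, \eqref{eq:house} shows that this point has absolute logarithmic height $O(\log n)$. We shall bound the height from below using the coordinates on the left.

Take a complex conjugate $z'$ of $z$. If $|z'|>3\sqrt n$, then $|\He_n(z')|\geq n^{n/2}$. Otherwise put $M_k:=\max(|\He_k(z')|,|\He_{k+1}(z')|/\sqrt n)$. By \eqref{eq:recurrence}, $M_{k-1}\leq4\sqrt nM_k/k$ for $1\leq k<n$. So $M_{n-1}\geq(n-1)!/(4\sqrt n)^{n-1}$. Hence the infinite places contribute at least $\frac12n\log n-O(n)$.

Next let $p$ be any prime, and suppose that a prime ideal $\mathfrak p$ above $p$ divides both coordinates. If $\mathfrak p\nmid2z$, then by \eqref{eq:carlitz} it divides $\He_b(z)$ and $\He_{b+1}(z)$, where $b:=(n-1)\bmod p$. This contradicts \eqref{eq:recurrence}. So $\mathfrak p\mid2z$, and Theorem~\ref{thm:slope} shows that $p\leq D+2r$ or $p\mid\Delta(\bn)$. The sum of $\log p/(p-1)$ over these primes is $O(\log\log n)$. As the ideal generated by the coordinates contains $(n-1)!$, the finite places contribute at least $-O(n\log\log n)$.

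The height is therefore $\gg n\log n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By Lemma~\ref{lem:height}, it remains to exclude a factor of degree $D$ with $D_0\leq D\leq\frac12\deg R_\bn$, where $D_0$ is a large constant. Here we follow the method of Schur and Filaseta (\cite{Filaseta}).

Let $k:=\lfloor4D/5\rfloor$. By Theorem~\ref{thm:hanson}, some $n-j$ with $n_{r-1}<j\leq n_{r-1}+k$ has a prime factor $p>3k/2$. (If $\mu$ is empty, read $n_{r-1}$ as $0$.) Then $n\bmod p=j$ and $p\nmid\Delta(\bn)$. By Theorem~\ref{thm:polygon}(i), $R_\bn$ has at most $k+O(1)<D$ unit roots. So the valuations of the roots of our factor add up to at least $1$. Theorem~\ref{thm:slope} now gives $D\geq p-2r\geq\frac65D-O(1)$, which is false for large $D_0$.
\end{proof}

\section{Roots of bounded degree}\label{sec:small}

Theorem~\ref{thm:main2} is not uniform in $\mu$. To use it when all parts grow, we argue in the spirit of the determinant method of Bombieri and Pila (\cite{BP}) and Heath-Brown (\cite{HB}). Let $\Z_p\langle\cdot\rangle$ denote a ring of power series whose coefficients tend to $0$. We need a uniform version of Strassmann's theorem (compare \cite{DvdD}).

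\begin{lemma}\label{lem:strassmann}
For $F\in\Z_p\langle\mathbf y,a\rangle$ there is a constant $B$ such that, for every value of $\mathbf y$ with entries in $\Z_p$, the series $F(\mathbf y,\cdot)$ is zero or has at most $B$ roots in $\Z_p$.
\end{lemma}

\begin{proof}
Write $F=\sum c_i(\mathbf y)a^i$, and let $J$ be the ideal generated by the $c_i$ in the Noetherian ring $\Z_p\langle\mathbf y\rangle$. Since $c_i\to0$, the Artin--Rees lemma gives $B$ such that $c_i\in pJ$ for $i>B$. So in a non-zero specialization, the coefficients of least valuation have index at most $B$. Now apply Strassmann's theorem.
\end{proof}

\begin{proposition}\label{prop:small}
Let $r\geq2$, and suppose that $R_{\bn'}$ has simple roots for almost all $\bn'=(n_1,\dots,n_{r-1})$. Then for every $D$ and almost all $\bn$, the polynomial $R_\bn$ has no root of degree at most $D$.
\end{proposition}

\begin{proof}
Fix a prime $p>D+2r$. The tuples with $p\mid\Delta(\bn)$ have density $O(1/p)$, and $p$ can be taken arbitrarily large. So it is enough to treat $n_i=pa_i+b_i$ with fixed distinct residues $b_i$. By Theorem~\ref{thm:slope}, a root of degree at most $D$ is then a $p$-adic unit.

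For $n=pa+b$ we have
\[
\xi^{n-j}\He_n^{(j)}(1/\xi)=\sum_{k\geq0}\frac{n^{\underline{2k+j}}}{k!}\Bigl(-\frac{\xi^2}2\Bigr)^k,\qquad n^{\underline{2k+j}}\in p^{\lfloor2k/p\rfloor}\Z[a].
\]
The difference $\lfloor2k/p\rfloor-\nu_p(k!)$ is positive for $k\geq p$ and tends to infinity. Hence $\xi^{\deg W_\bn}W_\bn(1/\xi)$ is given by a single element of $\Z_p\langle a_1,\dots,a_r,\xi\rangle$. Its reduction modulo $p$ is a polynomial in $\xi$ alone, with constant term $\Delta(\bb)\neq0$. By Weierstrass preparation, there is a monic $\Pi\in\Z_p\langle a_1,\dots,a_r\rangle[\xi]$ whose roots, for each $\bn$, are the inverses of the unit roots of $R_\bn$. Let $k$ be its degree. Fix an integer $L>49kD^2$ and put $T:=7LD$.

Let $q$ be a power of $p$ with $\sqrt N\leq q<p\sqrt N$. Fix $\bn'\in[1,N]^{r-1}$ such that $R_{\bn'}$ has simple roots, and fix a class $a_r\equiv c\pmod q$. We show that this class contains $O(1)$ values $a_r\leq N/p$ for which $R_\bn$ has a root $z$ of degree at most $D$, uniformly in $N$, $\bn'$ and $c$. This gives $O(\sqrt N)$ exceptions for each such $\bn'$, which proves the proposition.

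Consider $Q\in\Z[a_r,\xi]$ of degree less than $L$ in each variable. Its remainder modulo $\Pi$ has $k$ coefficients, each in $\Z_p\langle a_r-c\rangle$. We ask that the first $T$ Taylor coefficients of each be divisible by $q^T$. Since $L^3>kT^2$, the pigeonhole principle gives such a $Q\neq0$ with coefficients of modulus less than $q^L$.

For $a_r$ and $z$ as above, $z^LQ(a_r,1/z)$ is an algebraic integer whose norm is divisible by $q^T$. By \eqref{eq:house}, its conjugates have modulus at most $q^{6L}$ when $N$ is large. As $T>6LD$, it is zero. So $a_r$ is a root of the resultant $\prod_{\Pi(\xi)=0}Q(a_r,\xi)$.

This resultant is not identically zero in $a_r$. Otherwise $R_\bn$ would have a root of degree less than $L$ for all large integers $a_r$, contradicting Theorem~\ref{thm:main2}. Moreover, it is a specialization of one fixed series, whose parameters are $a_1,\dots,a_{r-1}$ and the coefficients of $Q$. Lemma~\ref{lem:strassmann} gives the required bound.
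\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}\label{sec:main1}

\begin{lemma}\label{lem:irreducible}
For every $r\geq1$ and almost all $\bn$, the polynomial $P_\bn$ is irreducible.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being Schur's theorem. Fix $\eta>0$ and take $C$ from Theorem~\ref{thm:degrees}. By that theorem and Propositions~\ref{prop:opposite} and~\ref{prop:equal}, outside a set of upper density at most $\eta$, each rational factor of $P_\bn$ has degree within $C$ of $0$ or of $\frac12\sum n_i$. So if $P_\bn$ is reducible, then $R_\bn$ has a root of bounded degree. By Proposition~\ref{prop:small}, whose hypothesis holds by induction, this happens with density $0$. Now let $\eta\to0$.
\end{proof}

Call $\bn$ \emph{generic} if the non-zero roots of all the $W_S$ are simple, and no two different $W_S$ share one. Apply Lemma~\ref{lem:irreducible} to all subtuples of $\bn$. Since their remainder polynomials almost always have different degrees, almost all $\bn$ are generic.

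To produce odd permutations we need the following lemma. Resultants of neighbouring Wronskians were used in a similar way by Roberts (\cite{Roberts}).

\begin{lemma}\label{lem:even}
If $\bn$ is generic and $p\nmid\Delta(\bn)$, then the inertia group at $p$ acts on the unit roots of $P_\bn$ by even permutations.
\end{lemma}

\begin{proof}
Summing over the unit roots $z$ of $W_S$, define
\[
\delta(S):=\sum\nu_p(W_S'(z)),\qquad[S,T]:=\sum\nu_p(W_T(z))\quad(T\neq S).
\]
These numbers are finite, and $[S,T]=[T,S]$ because the leading coefficients are units. As the roots come in pairs $\pm z$, the number $[S,T]$ is an even integer. Also, $\delta(\{1,\dots,r\})$ is twice the valuation of the discriminant of the factor of $P_\bn$ formed by the unit roots.

Evaluate \eqref{eq:jacobi} at the roots of $W_{Sa}$ and $W_{Sb}$, and \eqref{eq:dual} at those of $W_S$ and $W_{Sab}$:
\begin{align*}
\delta(Sa)+[Sa,Sb]&=[S,Sa]+[Sa,Sab],\\
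\delta(Sb)+[Sa,Sb]&=[S,Sb]+[Sb,Sab],\\
\delta(S)+[S,Sab]&=[S,Sa]+[S,Sb],\\
\delta(Sab)+[S,Sab]&=[Sa,Sab]+[Sb,Sab].
\end{align*}
Subtracting the middle two equations from the sum of the outer two gives
\[
\delta(Sa)+\delta(Sab)-2[Sa,Sab]=\delta(S)+\delta(Sb)-2[S,Sb].
\]
For $S=\emptyset$ the right-hand side is $0$, by Lemma~\ref{lem:multiplicity} with $r=1$. Hence it is always $0$, and by induction $4\mid\delta(S)$ for all $S$. So the discriminant above has even valuation, and inertia fixes its square root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Fix $\eta>0$. Discarding a set of upper density $O(\eta)$, we may assume that $\bn$ is generic, that $P:=P_\bn$ is irreducible, and that the conclusion of Theorem~\ref{thm:degrees} holds. We may also assume that $n_1<\dots<n_r$, with $n_1$ and all differences at least $\eta N$. Let $L$ be the splitting field of $P$ and $G\leq S_w$ its Galois group.

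Take a prime $p\in(n_r-\frac\eta2N,n_r)$. Then $p\nmid\Delta(\bn)$, $a_r=1$, and all other $a_i$ are $0$. By Theorem~\ref{thm:polygon}, $P$ has $\ell:=(p+c)/2$ non-unit roots, where $c:=s(\bb)-s(\bn)$ is odd, bounded and independent of $p$. By \eqref{eq:constant}, $\nu_p(P(0))=1$. So these are the roots of an Eisenstein polynomial. By the remark after Lemma~\ref{lem:multiplicity}, the inertia orbits on the unit roots have size at most $r^2$.

All orbits are shorter than $p$, so inertia is tame, and hence cyclic. A generator $g_p$ is an $\ell$-cycle times disjoint cycles of length at most $r^2$. By Lemma~\ref{lem:even}, its sign is $(-1)^{\ell-1}$.

Let $M:=(r^2)!$. Say that $p$ has type A if $\ell$ is coprime to $M$, and type B if $\nu_2(\ell)\geq\nu_2(M)$. Since $c$ is odd, each type contains a reduced residue class modulo $2M$. So there are $\gg_\eta N/\log N$ primes of each type. For type A, $g_p^M$ is an $\ell$-cycle.

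\begin{claim}\label{cl:symmetric}
Outside a set of density $0$, we have $G=S_w$.
\end{claim}

\begin{proof}
Suppose that $G$ has blocks of size $B$, with $1<B<w$. The support of a cycle either is a union of blocks or lies in one block. So each prime of type A has $B\mid\ell$ or $B\geq\ell$. If the first alternative always held, then $B$ would be coprime to $M$ and $B\ll_\eta\log N$. The Siegel--Walfisz theorem would then give a prime of type A with $p\not\equiv-c\pmod B$, a contradiction.

Hence $B\geq\ell\geq n_r/4-O(1)$, and the number $k$ of blocks satisfies $2\leq k\leq3r$. A block defines a factor of $P$ of degree $w/k$ over a field of degree $k$. By Theorem~\ref{thm:degrees}, $\sum n_i=kn_S+O_\eta(1)$ for some $S$. This is a non-trivial linear condition, so it holds with density $0$.

Thus we may assume that $G$ is primitive. As $w-\ell\geq n_1/2-O(1)\geq3$, Theorem~\ref{thm:jones} gives $G\supseteq A_w$. For a prime of type B, $g_p$ is odd.
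\end{proof}

Let $t_1,\dots,t_w$ be the roots of $P$ and $\mathfrak d$ its discriminant. It remains to show that no non-empty product of distinct $t_i$ is a square in $L$. The exponent vectors of such products form, together with $0$, an $S_w$-invariant subspace of $\F_2^w$. If it is non-zero, it contains the all-ones vector or all vectors of weight $2$.

In the first case, $\pm P(0)$ or $\pm P(0)\mathfrak d$ is a rational square. But at a prime of type A we have $\nu_p(P(0))=1$, while $\nu_p(\mathfrak d)$ is even because $g_p$ is even.

In the second case, take a prime of type B, a non-unit root $t_1$ and a unit root $t_2$. The only quadratic extension of $\Q(t_1,t_2)$ in $L$ is generated by $\sqrt{\mathfrak d}$. So $t_1t_2$ or $t_1t_2\mathfrak d$ is a square in $\Q(t_1,t_2)$. The ramification index of $\Q_p(t_1,t_2)$ is the length of the orbit of $(t_1,t_2)$ under $g_p$, which is an odd multiple of $\ell$. Both elements have valuation in $\frac1\ell+\Z$, and $\ell$ is even. Hence their normalized valuations are odd, a contradiction.

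By Kummer theory, $L(\sqrt{t_1},\dots,\sqrt{t_w})$ has degree $2^w$ over $L$. So the Galois group of $R_\bn$ is $(\Z/2\Z)\wr S_w$, and in particular $R_\bn$ is irreducible. Letting $\eta\to0$ proves the theorem.
\end{proof}

\section{Some applications}\label{sec:applications}

\begin{proof}[Proof of Corollary~\ref{cor:roots}]
By Theorem~\ref{thm:main1}, for each $i$ some automorphism changes the sign of $z_i$ and fixes the other $z_j$. Applying it to a rational linear relation shows that the coefficient of $z_i$ is $0$. For $w\geq5$ the Galois group is not solvable, and all the roots are conjugate. This proves (i).

Garc\'ia-Ferrero and G\'omez-Ullate (\cite{GFGU}, Theorem~1.4, in the form given in \cite{GG}, Theorem~4) proved the formula in (ii) under a semi-degeneracy hypothesis. It requires that certain pairs of distinct $W_S$ have no common non-zero root. This holds for every generic degree sequence, and hence for almost all.
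\end{proof}

\section{Concluding remarks}

Our proof gives no rate of decay for the proportion of exceptions, and it leaves open whether there are finitely many for each length. The main obstacle lies in Sections~\ref{sec:opposite} and~\ref{sec:equal}. A typical degree sequence in $[1,N]^r$ has only $O(\log\log N)$ primes of the kinds used there, and a particular one may have none. A proof of finiteness would need another way to distinguish $W_\bn$ from a product such as $W_SW_{S^c}$.

It would also be interesting to let the length grow with the size. Inequality \eqref{eq:fractional} is useful only when $\sum\{n_i/2p\}<1$, which becomes very rare for large $r$. So the irreducibility of $R_\lambda(x)$ for a uniformly random partition of $N$ seems to require a different method.

\end{document}
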